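\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\e}{\epsilon}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Rn}{\mathfrak{R}_n^*}
\newcommand{\Llo}{\underline{\Lambda}_n}
\newcommand{\Lup}{\overline{\Lambda}_n}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Minimax Risk of Randomized Experiments to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete asymptotic expansion of the minimax risk, over all designs and estimators, for the sample average treatment effect of $n$ units with bounded potential outcomes. Sudijono, Dobriban and Tchetgen Tchetgen found its first two terms, $n^{-1}-K_An^{-4/3}$. We show that the third term is $(\frac{9}{10K_A}+\frac{4K_A^2}{15})n^{-5/3}$ and that the expansion in powers of $n$ stops there. What follows is $n^{-5/3}$ times a series in inverse powers of an explicit sequence $\ell_n\sim\frac12\log n$. We give an algebraic recursion for all of its coefficients, together with estimators and priors whose risks match to any prescribed order. The logarithmic terms reflect an oscillation of the exact minimax estimator near zero, whose amplitude, envelope and phase we determine. In particular, for large $n$ the minimax estimator does not always shrink toward zero.
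\end{abstract}

\section{Introduction}

How accurately can a randomized experiment estimate an average effect when the outcomes are known only to be bounded? Sudijono, Dobriban and Tchetgen Tchetgen \cite{SDT} and Hull \cite{Hull} recently showed that fair coin flips and a nonlinear estimator are jointly minimax for this task. The estimator and its risk are defined by a convex program whose size grows with $n$. Two terms of the risk were obtained in \cite{SDT}, by way of a smooth shrinkage rule built from the Airy function.

Those two terms suggest a power series in $n^{-1/3}$, to be found by making smooth corrections to the Airy rule. In this paper we show that there is no such series, and we find the expansion that takes its place.

\subsection{Main Results}

Units $i=1,\dots,n$ have fixed potential outcomes $Y_i(0),Y_i(1)\in\{0,1\}$, and the estimand is $\tau=n^{-1}\sum_i(Y_i(1)-Y_i(0))$. A design is a law for the assignment $A\in\{0,1\}^n$. An estimator $\hat\tau$ is a function of $A$ and the outcomes $Y_i(A_i)$. Let
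\[
\Rn=\inf_{\text{design},\,\hat\tau}\ \sup_{\text{potential outcomes}}\E(\hat\tau-\tau)^2 .
\]
For outcomes in an interval, the minimax risk is $\Rn$ times the squared length of the interval \cite{SDT,Hull}, so our expansion covers that case too.

Let $a_1'$ be the largest zero of $\Ai'$ and put $K_A=-4^{1/3}a_1'\approx1.617$. The main theorem of \cite{SDT} states that $\Rn=n^{-1}-K_An^{-4/3}+o(n^{-4/3})$. For large $n$, define $\ell_n>7/2$ by
\begin{equation}\label{eq:ell}
e^{\ell_n}\ell_n^{-7/2}=3\sqrt n/\pi^3 .
\end{equation}
We prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
\Rn\sim\frac1n-\frac{K_A}{n^{4/3}}+\frac1{n^{5/3}}\left[\frac9{10K_A}+\frac{4K_A^2}{15}
+\frac{\pi^2}{3K_A}\left(\frac1{\ell_n}-\frac3{\ell_n^2}+\frac{21+\pi^2}{9\ell_n^3}+\cdots\right)\right]
\end{equation}
as an asymptotic expansion to all orders in $1/\ell_n$. Each coefficient can be computed exactly in finitely many steps.

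Section \ref{sec:red} reduces the question to a Gaussian variational problem, which describes effects of size about $n^{-1/2}$. Section \ref{sec:risk} solves that problem to all orders. The resulting bounds are tight enough to identify the exact minimax estimator near zero. We show in Section \ref{sec:shape} that it oscillates around the natural unbiased estimator, with amplitude of order $n^{-3/4}(\log n)^{-5/4}$.

\subsection{Related Work}

The closest work is \cite{SDT}. We use its reduction to a binomial model, found independently in \cite{Hull}, and we perturb its Airy estimator and Airy prior. We also borrow two of its devices: a Stein identity for Rademacher sums, and differences of neighboring binomial likelihoods. The proofs in \cite{SDT} give remainders $O(n^{-3/2})$ in the upper bound and $o(n^{-4/3})$ in the lower bound. We know of no sharper earlier result.

The link between second-order minimaxity and ground states is due to Levit \cite{Levit} and Bickel \cite{Bickel}. The penalty in our Gaussian problem is a local form of Brown's identity \cite{Brown}.

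The first logarithmic coefficient is the error in the best minorization of $|u|$ by entire functions of a given exponential type. This is a Beurling--Selberg problem; see Vaaler \cite{Vaaler} and Littmann \cite{LittEM}. From that literature we take the idea of writing the approximation error as a positive factor times a function with prescribed double zeros \cite{HV,LittTP,CL}. Here a Gaussian penalty replaces the restriction on type, so the zeros are unequally spaced and have to be found. Our priors use the positive measures attached to bounded analytic functions, as in Clark \cite{Clark}. No theorem from these works is needed in the proofs.

\section{Reduction to a Gaussian Problem}\label{sec:red}

Let $U_r$ be a sum of $r$ independent Rademacher variables. In the \emph{reduced model} one observes $X=\theta+U_r$, where $\theta$ and $r\ge0$ are unknown integers with $|\theta|+r\le n$ and $\theta+r\equiv n \pmod 2$. We write an estimator of $\theta$ as $X-g(X)$, with risk $R(g;\theta,r)=\E(U_r-g(X))^2$. By \cite[Sections 2 and 3]{SDT},
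\begin{equation}\label{eq:Mn}
M_n:=n^2\Rn=\min_g\max_{\theta,r}R(g;\theta,r).
\end{equation}
The minimizer $g_n^*$ is unique on the sample space $\{x:|x|\le n,\ x\equiv n \bmod 2\}$. Under independent fair assignment, $X=\sum_i(2A_i-1)(2Y_i(A_i)-1)$ follows the reduced model with $\theta=n\tau$. Each $g$ therefore gives an estimator $(X-g(X))/n$ for the experiment.

Let $Z$ be standard normal, with density $\varphi$, and set
\[
\omega(u)=\E|u+Z|-|u|,\qquad\text{so that}\quad 0\le\omega\le2\varphi,\quad \int\omega=1 .
\]
The Airy rule equalizes the risk to second order, but it leaves a peak $\sqrt n\,\omega(\theta/\sqrt n)$ near $\theta=0$; see \eqref{eq:airyrisk}. Nature can exploit the peak by multiplying the Airy prior by $1+\nu(\theta/\sqrt n)$. The statistician can reduce it by adding $\gamma(x/\sqrt n)$ to $g$, and can then spread a remaining excess of the form $\varphi*F$ over the whole parameter space. The values of these two strategies are
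\begin{equation}\label{eq:values}
\Llo(\nu)=\int\omega\,(1+\nu)-\sqrt n\,\|\varphi'*\nu\|_2^2,\qquad
\Lup(F,\gamma)=\int F+\frac{\|\gamma\|_2^2}{\sqrt n}.
\end{equation}

The next theorem makes this precise. The real functions $\nu,F,\gamma$ depend on $n$. The symbol $\Ot$ denotes a bound that holds up to a fixed power of $\log n$, uniformly in the other variables. Put
\[
J_A=\frac2{5K_A}+\frac{4K_A^2}{15},\qquad
v_n(\Lambda)=n-K_An^{2/3}+n^{1/3}\Big(J_A+\frac{\Lambda}{2K_A}\Big).
\]

\begin{theorem}[From the Gaussian problem to the experiment]\label{thm:red}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $F\in C^1$ and $\gamma\in C^2$ satisfy $\omega\le\varphi*(F+2\gamma')$ and
\begin{equation}\label{eq:U}
(1+u^2)(|F|+|F'|)+n^{-1/4}(1+u^4)(|\gamma|+|\gamma'|+|\gamma''|)=\Ot(1).
\end{equation}
Then $M_n\le v_n(\Lup(F,\gamma))+\Ot(n^{1/4})$.
\item[(b)] Suppose $\nu\in C^1$ satisfies $\nu\ge-1$ and
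\begin{equation}\label{eq:L}
|\nu|+|\nu'|+n^{1/4}\big(|\varphi*\nu|+|\varphi'*\nu|\big)=\Ot\big(e^{-|u|/\log n}\big).
\end{equation}
Then $M_n\ge v_n(\Llo(\nu))-\Ot(n^{1/4})$.
\end{enumerate}
\end{theorem}

\section{Analysis of Minimax Risk}\label{sec:risk}

Our main result is the following.

\begin{theorem}[Complete expansion of the minimax risk]\label{thm:main}
Let $b_1,b_2,\dots$ be the constants defined by \eqref{eq:bm}. The first three are $b_1=1$, $b_2=-3$ and $b_3=(21+\pi^2)/9$. For every fixed $N\ge1$,
\[
\Rn=\frac1n-\frac{K_A}{n^{4/3}}+\frac1{n^{5/3}}\left[\frac9{10K_A}+\frac{4K_A^2}{15}
+\frac{\pi^2}{3K_A}\sum_{m=1}^N\frac{b_m}{\ell_n^m}+O\big(\ell_n^{-N-1}\big)\right].
\]
In particular, the bracket equals
\[
\frac9{10K_A}+\frac{4K_A^2}{15}+\frac{2\pi^2/(3K_A)}{\log n+7\log\log n+6+\log\frac{9}{128\pi^6}+o(1)} .
\]
\end{theorem}

A heuristic, not used in the proofs, explains the logarithms. Suppose nature replaces Lebesgue measure near the origin by a lattice of atoms through $0$, with spacing $2\pi/\kappa$ and the same average density. The Euler--Maclaurin formula at the corner of $\omega$ shows a gain of about $2\pi^2/(3\kappa^2)$ in the first term of $\Llo$. The data barely reveal the lattice, because convolution with $\varphi$ damps frequency $\kappa$ by $e^{-\kappa^2/2}$. To get this damping the lattice must fade out over a length of order $\kappa$, so the penalty is of order $\sqrt n\,\kappa^3e^{-\kappa^2}$. Increasing $\kappa^2$ by one loses order $\kappa^{-4}$ of the gain and divides the penalty by about $e$. Balancing these effects gives \eqref{eq:ell} up to a constant factor, with $\kappa^2=\ell_n$.

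For the later coefficients we place the atoms, slightly smoothed, where $\kappa u+\psi(u/\kappa)\in2\pi\mathbb Z$. Optimality becomes a difference equation for $\psi$ in the complex plane. Its leading solution is $\psi'(y)=\frac{\pi y}2\coth\frac{\pi y}2$, and every correction is a polynomial in $y$ and $\coth\frac{\pi y}2$. Appendix \ref{app:coef} constructs this formal solution. Appendix \ref{app:risk} turns it into matching bounds.

\begin{theorem}[Solution of the Gaussian problem]\label{thm:gauss}
For every fixed $N\ge1$ there are $F,\gamma,\nu$ satisfying the hypotheses of Theorem \ref{thm:red} such that both $\Llo(\nu)$ and $\Lup(F,\gamma)$ equal
\[
1+\frac{2\pi^2}3\sum_{m=1}^N\frac{b_m}{\ell_n^m}+O\big(\ell_n^{-N-1}\big).
\]
\end{theorem}

Theorems \ref{thm:red} and \ref{thm:gauss} give the first claim of Theorem \ref{thm:main}. The second follows from $\ell^{-1}-3\ell^{-2}+O(\ell^{-3})=(\ell+3+O(1/\ell))^{-1}$ and $2\ell_n=\log n+7\log\ell_n+\log(9/\pi^6)$.

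\section{Comparison to Smooth Shrinkage}\label{sec:shape}

The Airy rule of \cite{SDT} has $g(x)>0$ for every $x>0$, and its correction is $\Ot(n^{1/6})$ when $x=\Ot(\sqrt n)$. In that range the exact minimax rule makes a larger correction, which changes sign. Define
\[
\alpha_n=\sqrt{\frac{\pi^3}3}\,\frac{n^{1/4}}{\ell_n^{5/4}},\qquad
\Xi_n(y)=\sech\Big(\frac{\pi y}2\Big)\sin\Big(\ell_ny+\int_0^y\frac{\pi v}2\tanh\frac{\pi v}2\,dv\Big).
\]

\begin{theorem}[Oscillation of the minimax estimator]\label{thm:shape}
Fix $y_0>0$, and let $\mathcal X_n$ be the set of sample points in $(0,y_0\sqrt{n\ell_n}\,]$. Then
\[
\frac1{|\mathcal X_n|}\sum_{x\in\mathcal X_n}\left(\frac{g_n^*(x)}{\alpha_n}-\Xi_n\Big(\frac x{\sqrt{n\ell_n}}\Big)\right)^2=O(\ell_n^{-2}).
\]
Consequently, the proportion of $x\in\mathcal X_n$ at which the minimax estimate of $\tau$ exceeds the unbiased estimate $x/n$ tends to $1/2$.
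\end{theorem}

The oscillation exceeds the Airy correction only by a factor $n^{1/12}$ divided by a power of $\log n$. The theorem is thus compatible with the shrinkage seen in the computations of \cite{SDT} for moderate $n$.

\section{Discussion}

Beyond its third term, the minimax risk is governed by effects close to zero, where the largest feasible variance $n-|\theta|$ has a corner. The new terms matter at realistic sample sizes. At $n=100$, the two-term approximation to $n\Rn$ is $0.652$, while the terms displayed in \eqref{eq:intro} give $0.719$. The numerical solution in \cite{SDT} puts $1/(n-1)$ about $40\%$ above $\Rn$ at this $n$, which corresponds to $n\Rn\approx0.72$. This is only an informal check, since our error constants are not explicit.

The series in \eqref{eq:intro} is asymptotic, and we make no claim about its convergence. It does not describe contributions smaller than $n^{-5/3}(\log n)^{-N}$ for every $N$.

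\appendix

\section{Computation of the Coefficients}\label{app:coef}

In this appendix $\e$ is a formal variable. Set
\[
\cc(y)=\frac\pi2\coth\frac{\pi y}2,\qquad \dd(y)=\frac{(\pi y/2)^2}{\sinh^2(\pi y/2)},\qquad
\psi_0(y)=\int_0^yv\,\cc(v)\,dv,\qquad w_0=e^{i\psi_0}.
\]
The last three functions are holomorphic for $|\im y|<2$. We have
\begin{equation}\label{eq:w0}
w_0(y+2i)=-\frac{w_0(y)}{4\sinh^2(\pi y/2)},\qquad -2<\im y<0 .
\end{equation}
Indeed, $\cc$ has period $2i$, so $w_0(y+2i)/w_0(y)$ has logarithmic derivative $-2\cc$. At $y=-i$ this ratio equals $\exp(-\int_0^1\pi v\cot\frac{\pi v}2\,dv)=1/4$.

The ring $\mathcal R=\R[y,\cc]$ is closed under $\partial=d/dy$, since $\cc'=\pi^2/4-\cc^2$. Given odd functions $\psi_1,\psi_2,\ldots\in\mathcal R$ without a pole at $0$, put
\[
\psi_*=\sum_{m\ge0}\e^m\psi_m,\qquad w_*=e^{i\psi_*},\qquad \vartheta_*(t)=t-i\psi_*(i\e t),\qquad T=(1-i\e\partial)^2e^{\e\partial^2},
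\]
and define the formal series
\begin{align}
S(y)=\sum_{m\ge0}\e^mS_m(y)&=-4\sinh^2\Big(\frac{\pi y}2\Big)\frac{(Tw_*)(y+2i)}{w_*(y)},\label{eq:S}\\
Q(y)=\sum_{m\ge0}\e^mQ_m(y)&=\frac3{2\pi^2}\int_\R\frac{y^2}{y^2+\e^2t^2}\cdot\frac{t^2\,dt}{4\,\dd(i\e t)\sinh^2(\vartheta_*(t)/2)}.\notag
\end{align}
Integrands are always expanded in $\e$ before integrating. Then $S_0=Q_0=1$. For $m\ge1$, $Q_m$ is a real even polynomial in $1/y$ that depends only on $\psi_0,\dots,\psi_{m-1}$.

\begin{lemma}\label{lem:formal}
There is a unique choice of $\psi_1,\psi_2,\ldots$ as above such that every $S_m$ is an even element of $\mathcal R$ and satisfies $S_m(y)-Q_m(y)=O(y^2)$ as $y\to0$.
\end{lemma}

\begin{proof}
Suppose $\psi_1,\dots,\psi_{m-1}$ have been chosen. With $\mathcal D=\psi_*'-i\partial$, equation \eqref{eq:w0} gives
\[
S(y)=\exp\Big(i\sum_{k\ge1}\e^k\big(\psi_k(y+2i)-\psi_k(y)\big)\Big)\cdot\big[(1+\e\mathcal D)^2e^{-\e\mathcal D^2}1\big](y+2i).
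\]
Thus $S_m$ is $i(\psi_m(y+2i)-\psi_m(y))$ plus a known element of $\mathcal R+i\mathcal R$. All the operations involved preserve the symmetry $f(-\bar y)=\overline{f(y)}$. The known element is therefore $e_m+io_m$, with $e_m\in\mathcal R$ even and $o_m\in\mathcal R$ odd. Write
\[
\Delta_1f=\frac{f(y+2i)-f(y-2i)}{2i},\qquad \Delta_2f=\frac{f(y+2i)+f(y-2i)}2-f(y).
\]
Then $S_m=(e_m-\Delta_1\psi_m)+i(o_m+\Delta_2\psi_m)$, and the requirements become
\[
\Delta_2\psi_m=-o_m,\qquad \Delta_1\psi_m=e_m-Q_m+O(y^2).
\]
Both operators commute with multiplication by $\cc$, which is transcendental over $\R(y)$. On $\R[y]$, the operator $\Delta_2$ is onto, preserves parity, and has kernel spanned by $1$ and $y$. So the first equation has an odd solution in $\mathcal R$. It is unique up to adding $q_1(\cc)+yq_2(\cc)$, where $q_1$ is an odd polynomial and $q_2$ an even one.

This addition changes $\Delta_1\psi_m$ by $2q_2(\cc)$. Since $\cc=1/y+O(y)$, exactly one $q_2$ satisfies the second equation. Exactly one $q_1$ then removes the pole of $\psi_m$ at $0$.
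\end{proof}

With this choice, the coefficients in Theorem \ref{thm:main} are defined by
\begin{equation}\label{eq:bm}
\sum_{m\ge1}b_m\e^m=\frac{6\e}{\pi^2}\int_0^\infty\frac{t\,dt}{e^{\vartheta_*(t)}-1}-\frac{\pi\e^2}4\int_\R\frac{S(y-i)}{\cosh^2(\pi y/2)}\,dy .
\end{equation}

For $m=1$ we have $Q_1=-3$, $e_1=2y\cc-y^2\cc^2+6\cc^2-\pi^2/2$ and $o_1=5\cc+y(\pi^2/4-5\cc^2)$. The recursion yields
\begin{align*}
\psi_1&=\frac{y^3}{12}\Big(\frac{\pi^2}4-5\cc^2\Big)+\frac54y^2\cc+y\Big(\frac43\cc^2-\frac{\pi^2}6+\frac34\Big)-\frac43\cc,
\qquad \psi_1'(0)=\frac{19}{12}-\frac{\pi^2}{18},\\
S_1&=\frac32y^2\cc^2-3y\cc-\frac{\pi^2}8y^2-\frac32 .
\end{align*}
Since $\vartheta_*(t)=t(1+\e+\psi_1'(0)\e^2)+O(\e^3)$, the first term of \eqref{eq:bm} is $\e-2\e^2+(\pi^2/9-1/6)\e^3+O(\e^4)$.

For the second term put $z=\pi y/2$, so that $(y-i)\cc(y-i)=(z-i\pi/2)\tanh z$. Under the density $\frac12\sech^2z$, the means of $z^2$, $z\tanh z$, $\tanh^2z$ and $z^2\tanh^2z$ are $\pi^2/12$, $1/2$, $1/3$ and $1/3+\pi^2/36$. The quantity subtracted in \eqref{eq:bm} is therefore $\e^2-\frac52\e^3+O(\e^4)$. This gives the stated values of $b_1,b_2,b_3$.

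\section{Proofs for Section \ref{sec:red}}\label{app:red}

Write $\ang t=1+|t|$. Let $\phi_A(t)$ be the positive multiple of $\Ai(4^{-1/3}(|t|-K_A))$ with $\int_\R\phi_A^2=1$, and let $h_A=-2\phi_A'/\phi_A$. Lemma \ref{lem:airy} lists their properties. With $t=x/n^{2/3}$ and $u=x/\sqrt n$, define
\[
p_0(x)=n^{-2/3}\phi_A(t)^2,\qquad g_0(x)=n^{1/3}h_A(t),\qquad a(x)=2|x|g_0'(x).
\]
These satisfy
\begin{gather*}
np_0'=-g_0p_0,\qquad g_0^2-2ng_0'=|x|-K_An^{2/3},\qquad \int ap_0=n^{1/3}J_A,\qquad p_0(x)=\frac{1+O(\min(1,t^2))}{2K_An^{2/3}},\\
|g_0|+|a|\le Cn^{1/3}\ang t^{1/2},\qquad |g_0'|+|a'|\le Cn^{-1/3}\ang t^{-1/2},\qquad \Lip(g_0')\le C/n .
\end{gather*}
Since $g_0(0)=a(0)=0$, also $|g_0|+|a|\le Cn^{1/6}|u|$.

Let $j=n-|\theta|-r\ge0$. By Lemma \ref{lem:rad}(i), the risk of $g_0$ is $r-K_An^{2/3}+\E|X|+2(|\theta|+j)\E g_0'(X)+O(1)$. As $\E|U_r|\le\sqrt n$, this gives
\begin{equation}\label{eq:airyrisk}
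R(g_0;\theta,r)=n-K_An^{2/3}-j\big(1+O(n^{-1/3})\big)+\big(\E|X|-|\theta|\big)+\E a(X)+O(n^{1/6}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:red}(a)]
\emph{The estimator.} Put
\[
g_2(x)=\gamma(u),\qquad G_1(x)=\sqrt nF(u)+g_2^2+2g_0g_2,\qquad G=a+G_1,\qquad \bar G=\int Gp_0 .
\]
By \eqref{eq:U}, $|G_1|+\sqrt n|G_1'|=\Ot(\sqrt n)/(1+u^2)$ and $\int|g_0g_2|p_0=\Ot(n^{1/4})$. In the integrals of the other two terms of $G_1$, replacing $p_0$ by $p_0(0)$ costs $\Ot(n^{1/6})$. Hence
\begin{equation}\label{eq:Gbar}
n-K_An^{2/3}+\bar G=v_n(\Lup(F,\gamma))+\Ot(n^{1/4}),\qquad \bar G=\Ot(n^{1/3}).
\end{equation}
We use $g=g_0+g_1+g_2$, where
\begin{equation}\label{eq:g1}
g_1(x)=-\frac1{2np_0(x)}\int_x^\infty(G-\bar G)p_0,\qquad\text{so that}\qquad 2g_0g_1-2ng_1'=\bar G-G .
\end{equation}

\emph{Bounds on $g_1$.} We claim that
\begin{equation}\label{eq:g1bounds}
g_1=\Ot(1),\qquad g_1'=\frac{\Ot(1)}{\sqrt n+|x|},\qquad \Lip(g_1')=\Ot(1/n).
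\end{equation}
Take $x\ge0$. The case $x<0$ is the same because $\int(G-\bar G)p_0=0$. Since $p_0$ decreases on $[0,\infty)$, the contribution of $G_1$ to $g_1$ is at most $\|G_1\|_1/(2n)=\Ot(1)$. That of $a-\bar G$ is $\Ot(1)$ by \eqref{eq:mills}. This proves the first bound.

For $t\le1$, the second bound follows from the differential equation in \eqref{eq:g1}. For $t\ge1$, differentiate that equation to obtain
\[
g_1'(x)=-\frac1{2np_0(x)}\int_x^\infty(2g_0'g_1+G')p_0 .
\]
In this range $2g_0'g_1+G'=\Ot(n^{-1/3}\ang t^{-1/2})$, so \eqref{eq:mills} gives $g_1'=\Ot(1/x)$. The third bound follows from $2ng_1''=2g_0'g_1+2g_0g_1'+G'$, which holds for $x\ne0$.

\emph{The risk.} By \eqref{eq:g1},
\[
g^2-2rg'=(g_0^2-2rg_0')+\bar G-a-\sqrt n\,\Phi(u)+2(n-r)(g_1'+g_2')+g_1^2+2g_1g_2,
\]
where $\Phi=F+2\gamma'$. The last two terms are $\Ot(n^{1/4})$, and so is $n\Lip(g')$. Also $|g_1'+g_2'|=\Ot(n^{1/4})/(\sqrt n+|x|)$ and $n-r\le j+|X|+|U_r|$. Lemma \ref{lem:rad}(i) and \eqref{eq:airyrisk} therefore give
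\[
R(g;\theta,r)=n-K_An^{2/3}+\bar G-j\big(1+\Ot(n^{-1/4})\big)+\E|X|-|\theta|-\sqrt n\,\E\Phi(X/\sqrt n)+\Ot(n^{1/4}).
\]
Let $u_\theta=\theta/\sqrt n$. By Lemma \ref{lem:rad}(ii) and $r\le n$, we have $\E|X|-|\theta|\le\sqrt n\,\omega(u_\theta)+O(1)$. Since $\Phi'(u)=\Ot(n^{1/4})/(1+u^2)$, the same lemma lets us replace $U_r$ by $\sqrt rZ$ in the $\Phi$ term at a cost $\Ot(n^{1/4})$. Replacing $\sqrt rZ$ by $\sqrt nZ$ then costs at most
\[
\frac{n-r}{\sqrt n}\sup_{0\le\lambda\le1}\E|Z\Phi'(u_\theta+\lambda Z)|=\Big(\frac j{\sqrt n}+|u_\theta|\Big)\frac{\Ot(n^{1/4})}{1+u_\theta^2}.
\]
For large $n$ the total coefficient of $j$ is negative. Uniformly in $(\theta,r)$, we conclude that
\[
R(g;\theta,r)\le n-K_An^{2/3}+\bar G+\sqrt n\,(\omega-\varphi*\Phi)(u_\theta)+\Ot(n^{1/4}).
\]
Now use $\omega\le\varphi*\Phi$ and \eqref{eq:Gbar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}(b)]
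Let $P_k$ be the mass function of $X$ under $(\theta,r)=(k,n-|k|)$, for $|k|\le n$, and write $R(g;k)$ for the risk there. Put $x_n=\sqrt n\log^3n$ and define the weights
\[
\pi_k^0=p_0(k)\big(1+\mathbf 1\{k=0\}\big),\qquad \pi_k=\pi_k^0\big(1+\nu(k/\sqrt n)\mathbf 1\{|k|\le x_n\}\big)\ge0 .
\]
Both families have total mass $1+\Ot(n^{-1/6})$. On the sample space let
\[
m(x)=\sum_k\pi_kP_k(x),\qquad \sigma(x)=\sum_k\pi_k(x-k)P_k(x),\qquad g_\pi=\sigma/m .
\]
Define $m_0,\sigma_0,g_{\pi^0}$ in the same way from $\pi^0$, and write $\|f\|_0^2=\sum_xm_0(x)f(x)^2$. The Bayes rule is $X-g_\pi(X)$, and for every $g$,
\begin{equation}\label{eq:pyth}
\sum_k\pi_kR(g;k)=\sum_k\pi_kR(g_\pi;k)+\sum_xm(x)\big(g(x)-g_\pi(x)\big)^2 .
\end{equation}
We apply this with $g=g_0$.

\emph{The Airy prior.} For $0\le k<n$, the binomial formula gives $(x-k)P_k=(n-k)(P_{k+1}-P_k)$. Reflection gives the corresponding identity for $k\le0$. Sum by parts on each side, giving each half of the weight $\pi_0^0$. The boundary terms at $0$ cancel. Thus $g_{\pi^0}(X)=\E[\lambda(\theta)\mid X]$ under the prior proportional to $\pi^0$, where $\lambda$ is odd and, for $k\ge1$,
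\[
\lambda(k)=(n-k+1)\frac{p_0(k-1)}{p_0(k)}-(n-k)=g_0(k)+O\big(\ang{k/n^{2/3}}^{3/2}\big).
\]
Here we used $p_0(k-1)/p_0(k)=\exp(n^{-1}\int_{k-1}^kg_0)$. All moments of $\theta/n^{2/3}$ are bounded under this prior, so $\|g_{\pi^0}\|_0=O(n^{1/3})$. Now take conditional expectations in
\[
g_0(\theta)=g_0(X)-g_0'(X)(X-\theta)+O\big((X-\theta)^2/n\big).
\]
This gives $\|g_{\pi^0}-g_0+g_0'g_{\pi^0}\|_0=O(1)$. Since $g_0'=O(n^{-1/3})$,
\begin{equation}\label{eq:airybayes}
\|g_{\pi^0}-g_0\|_0=O(1).
\end{equation}

\emph{The perturbation.} Set
\[
\gamma_\nu=-\sqrt n\,\varphi'*\nu=\Ot(n^{1/4}).
\]
Suppose first that $|x|\le2x_n$. For $|k|\le3x_n$, Lemma \ref{lem:rad}(iii) gives
\[
P_k(x)=\frac2{\sqrt n}\Big[\varphi\Big(u-\frac k{\sqrt n}\Big)+\Ot(n^{-1/2})\Big],
\]
and $p_0(k)=p_0(0)(1+\Ot(n^{-1/3}))$. The other values of $k$ contribute $O(n^{-10})$ by Hoeffding's inequality. Comparing the sums with integrals and using \eqref{eq:L}, we get $m_0=2p_0(0)(1+\Ot(n^{-1/3}))$ and
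\[
\frac{m-m_0}{m_0}=\varphi*\nu(u)+\Ot(n^{-1/3})=\Ot(n^{-1/4}),\qquad
\frac{\sigma-\sigma_0}{m_0}=\gamma_\nu(u)+\Ot(n^{1/6}).
\]
Suppose next that $|x|>2x_n$. Then $P_k(x)\le e^{-x^2/(8n)}$ for $|k|\le x_n$, whereas
\[
m_0(x)\ge p_0(x)P_x(x)\ge cn^{-7/6}e^{-C|x|^{3/2}/n}.
\]
So both ratios are $O(n^{-10})$ in this range, as is $\gamma_\nu(u)$.

The region $|x|\le2x_n$ has $m_0$-mass $\Ot(n^{-1/6})$, and $g_0=\Ot(n^{1/6})$ on it. Insert these estimates and \eqref{eq:airybayes} into
\[
g_\pi-g_0=\frac{m_0}m\Big[g_{\pi^0}-g_0+\frac{\sigma-\sigma_0}{m_0}-g_0\frac{m-m_0}{m_0}\Big]
\]
to obtain
\begin{equation}\label{eq:bayesrule}
\|g_\pi-g_0-\gamma_\nu(\cdot/\sqrt n)\|_0=\Ot(n^{1/12}).
\end{equation}
We have $\|\gamma_\nu(\cdot/\sqrt n)\|_0=\Ot(n^{1/6})$ and $\gamma_\nu'=\Ot(\sqrt n)$. One more comparison of a sum with an integral gives
\[
\sum_xm\,(g_\pi-g_0)^2=\frac{n^{1/3}}{2K_A}\sqrt n\,\|\varphi'*\nu\|_2^2+\Ot(n^{1/4}).
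\]

\emph{Combining.} Under $P_k$ we have $\E|X|-|k|\ge\sqrt n\,\omega(k/\sqrt n)-O(\log n)$. For $|k|\le\sqrt n\log n$ this follows from Lemma \ref{lem:rad}(ii), and otherwise from $\E|X|\ge|k|$. Also $\E a(X)=a(k)+O(n^{1/6})$. By \eqref{eq:airyrisk} with $j=0$,
\[
\sum_k\pi_k\big(R(g_0;k)-n+K_An^{2/3}\big)\ge n^{1/3}\Big(J_A+\frac1{2K_A}\int\omega\,(1+\nu)\Big)-\Ot(n^{1/6}).
\]
Substitute the last two displays in \eqref{eq:pyth} and divide by $\sum_k\pi_k=1+\Ot(n^{-1/6})$. Since $\Llo(\nu)=\Ot(1)$, the prior proportional to $\pi$ has Bayes risk at least $v_n(\Llo(\nu))-\Ot(n^{1/4})$.
\end{proof}

\section{Proofs for Section \ref{sec:risk}}\label{app:risk}

It remains to prove Theorem \ref{thm:gauss}. Fix $N$ and take $n$ large. The positive constants $c,C$ may depend on $N$. Write $\ell=\ell_n$, $\kappa=\sqrt\ell$ and $\e=1/\ell$, so that
\begin{equation}\label{eq:scale}
\sqrt n\,e^{-\ell}=\pi^3/(3\kappa^7).
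\end{equation}
A quantity is \emph{negligible} if it is $O(\e^k)$ for every $k$. A superscript $[N]$ denotes truncation of a formal series after the term $\e^N$. We use $\hat f(\xi)=\int f(u)e^{-i\xi u}du$, and we always write $s=\kappa(\xi-\kappa)$.

The functions $\psi_m$ grow polynomially, so we damp them. Set
\begin{gather*}
\chi(y)=\frac1{1+\e^{N+1}\cosh y},\qquad \psi=\psi_0+\chi\sum_{m=1}^N\e^m\psi_m,\qquad w=e^{i\psi},\qquad W(y)=(\chi w)(y+i),\\
\Psi(z)=\kappa z+\psi(z/\kappa),\qquad \vartheta(t)=t-i\psi(i\e t),\\
\Omega(t)=\frac{t^2}{4\,\dd(i\e t)\sinh^2(\vartheta(t)/2)},\qquad I(y)=\frac3{2\pi^2}\int_{-\ell/2}^{\ell/2}\frac{\Omega(t)\,dt}{y^2+\e^2t^2}.
\end{gather*}
The function $\psi$ is odd, and real on $\R$. For $y=x+iv$ with $|v|\le3/2$ we have $\re\cosh y\ge c\cosh x$. Hence, for each fixed $k\ge0$,
\begin{equation}\label{eq:chi}
|\chi|\le\frac1{1+c\e^{N+1}\cosh x},\qquad |1-\chi|\le\e^{N+1}\cosh x,\qquad \ang x^k|\chi|=O\big((\log\ell)^k\big).
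\end{equation}
In particular $\psi-\psi_0\to0$ uniformly on that strip. Cauchy's estimate gives $\psi'=\pi|x|/2+O(1)$ for $|v|\le1$, and so
\begin{equation}\label{eq:impsi}
\im\psi(x+iv)=v\big(\pi|x|/2+O(1)\big),\qquad |v|\le1 .
\end{equation}
The same estimate holds for $\psi_0$.

\begin{lemma}\label{lem:trunc}
\leavevmode
\begin{enumerate}
\item[(i)] On $\R$, each derivative of $W$ is $O(e^{-|y|})$, $W(y)=w_0(y+i)+O(\e)$, and
\begin{equation}\label{eq:key}
T^{[N]}W(y)=\frac{S^{[N]}(y-i)\,w(y-i)}{4\cosh^2(\pi y/2)}+O\big(\e^{N+1}e^{-|y|/2}\big).
\end{equation}
The Fourier transform of $T^{[N]}W$ is $(1+\e s)^2e^{-\e s^2}\hat W(s)+O(\e^{N+1})$, uniformly in $s$.
\item[(ii)] The integral $\int_0^\ell t(e^{\vartheta(t)}-1)^{-1}dt$ equals the truncation of the first integral in \eqref{eq:bm}, up to $O(\e^{N+1})$. Uniformly on the line $\im y=-1$, we have $y^2I(y)=Q^{[N]}(y)+O(\e^{N+1})$.
\end{enumerate}
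\end{lemma}

\begin{proof}
(i) Expand $w/w_0=e^{i(\psi-\psi_0)}$ by Taylor's theorem, noting that the exponent is bounded. Then use \eqref{eq:chi} to replace $\chi$ by $1$. For $|v|\le3/2$, both $w/w_0$ and $\chi w/w_0$ equal
\[
(w_*/w_0)^{[N]}+O\big(\e^{N+1}\ang x^Ce^{|x|}\big).
\]
By Cauchy's estimate, this relation can be differentiated on $v=\pm1$. On those lines, each derivative of $w_0$ is $w_0$ times a function of polynomial growth, and $|w_0(x\pm i)|\asymp e^{\mp\pi|x|/2}$. The bounds on $W$ follow, since $\chi w/w_0$ is also bounded on the strip.

The formal identity \eqref{eq:S}, evaluated at $y-i$, now gives \eqref{eq:key} with error $O(\e^{N+1}\ang y^Ce^{-(\pi/2-1)|y|})$. This suffices because $\pi/2-1>1/2$. Finally, the symbol of $T^{[N]}$ differs from $(1+\e s)^2e^{-\e s^2}$ by $O(\e^{N+1}\ang s^C)$, and $\hat W$ decays faster than any power, uniformly in $n$.

(ii) For real $|t|\le\ell$ we have $\vartheta(t)/t=1+\e f(\e,\e t)+O(\e^{N+2})$, where $f$ is a fixed smooth real function on $[0,1]\times[-1,1]$. The error comes from replacing $\chi$ by $1$. In the integral defining $I$ we also have $|\e t/y|\le1/2$. Apply Taylor's theorem in $\e$ to each integrand, with $t$ fixed. The remainder is $O(\e^{N+1}\ang t^Ce^{-|t|/2})$. Extending the integrals of the Taylor coefficients to infinity has a negligible effect.
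\end{proof}

\subsection{Proof of the Lower Bound}

Define
\[
H(z)=\chi(z/\kappa)e^{i\Psi(z)},\qquad \nu=2\re\frac H{1-H},\qquad\text{so that}\quad 1+\nu=\frac{1-|H|^2}{|1-H|^2}>0\ \text{ on }\R .
\]
By \eqref{eq:impsi}, $\im\Psi\ge0$ on the strip $0\le\im z\le\kappa$. So \eqref{eq:chi} gives $|1-H|\ge c\e^{N+1}$ there, and $H$ decays exponentially. On $\R$, the function $\nu$ is even and $|\nu|+|\nu'|\le\ell^Ce^{-|u|/(2\kappa)}$.

\emph{The penalty.} We have $H(x+i\kappa)=e^{-\ell+i\kappa x}W(x/\kappa)$ and $\varphi(x-i\kappa)=e^{\ell/2+i\kappa x}\varphi(x)$. Moving the convolution integral to the line $\im z=\kappa$ gives
\begin{equation}\label{eq:phiH}
\varphi*H(u)=e^{-\ell/2+i\kappa u}\,\E W\big((u+Z)/\kappa\big).
\end{equation}
The same shift bounds $\varphi*\frac{H^2}{1-H}$ and its derivative by $\ell^Ce^{-3\ell/2}e^{-|u|/\kappa}$. This proves \eqref{eq:L}. It also shows that $\gamma_\nu=-\sqrt n\,\varphi'*\nu$ satisfies
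\begin{equation}\label{eq:Gamma}
\hat\gamma_\nu(\xi)=\Gamma(\xi)+\overline{\Gamma(-\xi)},\qquad \Gamma(\xi):=-i\xi\sqrt n\,\kappa\,e^{-\ell/2}e^{-(\xi-\kappa)^2/2}\hat W(s),
\end{equation}
up to an error of $L^2$ norm $\Ot(n^{-1/4})$. The rapid decay of $\hat W$ implies that
\begin{equation}\label{eq:conc}
n^{-1/2}\int_{|\xi-\kappa|>1}|\Gamma|^2\quad\text{is negligible.}
\end{equation}
Note that $\overline{W(y)}=\chi(y-i)/w(y-i)$. Plancherel's theorem, \eqref{eq:scale} and Lemma \ref{lem:trunc}(i) now give
\begin{align*}
\sqrt n\,\|\varphi'*\nu\|_2^2&=\frac{\pi^2\e^2}3\int(1+\e s)^2e^{-\e s^2}|\hat W(s)|^2ds+O(\e^{N+1})\\
&=\frac{2\pi^3\e^2}3\int\overline W\,T^{[N]}W+O(\e^{N+1})
=\frac{\pi^3\e^2}6\int\frac{S^{[N]}(y-i)}{\cosh^2(\pi y/2)}dy+O(\e^{N+1}).
\end{align*}

\emph{The gain.} Since $\omega=\varphi*|\cdot|-|\cdot|$, condition \eqref{eq:L} gives
\[
\int\omega\nu=-4\re\int_0^\infty\frac{uH(u)}{1-H(u)}du+\Ot(n^{-1/4}).
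\]
Deform the path into the segment $[0,i\kappa]$ followed by a horizontal ray. The ray contributes at most $\ell^Ce^{-\ell}$. On the segment, $H(it/\kappa)=e^{-\vartheta(t)-\delta(t)}$, where $\delta(t)=-\log\chi(i\e t)\in[0,\e^{N+1}]$. Up to a negligible error, therefore,
\[
\int\omega\nu=4\e\int_0^\ell\frac{t\,dt}{e^{\vartheta(t)+\delta(t)}-1}.
\]
Dropping $\delta$ changes the integrand by $O(\min(1,\e^{N+1}/t)e^{-t/2})$, and hence the right side by $O(\e^{N+2}\log\ell)$. By Lemma \ref{lem:trunc}(ii) and \eqref{eq:bm},
\[
\Llo(\nu)=1+\frac{2\pi^2}3\sum_{m=1}^Nb_m\e^m+O(\e^{N+1}).
\]

\subsection{Proof of the Upper Bound}

We construct $(F,\gamma)$ with $\Lup(F,\gamma)-\Llo(\nu)=O(\e^{N+1})$. The starting point is a majorant $\omega+D$ of $\omega$ that touches it where $1+\nu$ concentrates.

\emph{The majorant.} By Lemma \ref{lem:formal}, $B(y)=(S^{[N]}(y)-Q^{[N]}(y))/y^2$ is holomorphic for $|\im y|<2$. It is even, real on $\R$, and $O(\e\ang y^C)$ for $|\im y|\le3/2$. With $y=z/\kappa$, define
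\[
\rho(z)=\frac{2\pi}{3\kappa^5}\,\dd(y)\big(I(y)+\chi(y)B(y)\big),\qquad D(z)=\rho(z)\big(2-2\cos\Psi(z)\big).
\]
On $[-\ell/2,\ell/2]$ the weight $\Omega$ is positive and bounded, and on $[-1,1]$ it is bounded below. So for real $y\neq0$ we have $c/(1+y^2)\le I(y)\le C\ell/|y|$. By \eqref{eq:chi}, $|\chi B|=o(1)/(1+y^2)$. On the real line it follows that
\begin{equation}\label{eq:Dbound}
0<\rho(u)\le\frac{C\,\dd(u/\kappa)}{\ell|u|},\qquad 0\le D(u)\le C\,\dd(u/\kappa)\min\Big(|u|,\frac1{\ell|u|}\Big).
\end{equation}
We set $D(0)=0$.

Since $|1-H|^2\ge\chi\cdot(2-2\cos\Psi)$ on $\R$, we have $D(1+\nu)\le2\rho\,\e^{N+1}\cosh(u/\kappa)$. Use this for $|u|>\e^{N+1}$. For smaller $|u|$, use $D\le C|u|$ and $1+\nu\le C\e^{-N-1}$. We obtain
\begin{equation}\label{eq:slack}
\int D\,(1+\nu)=O(\e^{N+1}).
\end{equation}

\emph{Its Fourier transform.} Let $L=\omega+D$. In the strip $|\im z|\le\kappa$, the function $D$ decays exponentially and is holomorphic off the segment $[-i\kappa/2,i\kappa/2]$. Its singularities at the endpoints are at most logarithmic.

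Near an interior point of the segment, subtract $\Omega(i\ell y)$ from the numerator in the definition of $I$. Since $\Omega$ is even and analytic, this shows that
\[
I(y)=\pm\frac{3\ell\,\Omega(i\ell y)}{2\pi y}+\text{(a holomorphic function)},\qquad \pm\re y>0 .
\]
By the definition of $\Omega$, we have $\dd(y)(2-2\cos\Psi(z))\Omega(i\ell y)=\ell^2y^2$. Thus $D(z)$ is $\pm z$ plus a holomorphic function, and its jump across the segment is $2z$.

Move the Fourier integral of $D$ to the line $\im z=-\kappa$. With $V(y)=e^{-\ell-i\ell y}D(\kappa(y-i))$, the result is
\[
\hat D(\xi)=\kappa e^{-s}\hat V(s)-2\int_0^{\kappa/2}ve^{-\xi v}dv .
\]
Adding $\hat\omega(\xi)=2(1-e^{-\xi^2/2})/\xi^2$ gives, for $\xi>0$,
\begin{equation}\label{eq:Lhat}
\hat L(\xi)=\kappa e^{-s}\hat V(s)+\mathcal E(\xi),\qquad \mathcal E(\xi)=2\int_{\kappa/2}^\infty ve^{-\xi v}dv-\frac{2e^{-\xi^2/2}}{\xi^2}.
\end{equation}
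For $\xi\ge\kappa-2$, the function $\mathcal E$ and its first five derivatives are $O(e^{-\kappa\xi/3})$.

On the line $\im y=-1$, Lemma \ref{lem:trunc}(ii) and \eqref{eq:chi} give
\[
I+\chi B=S^{[N]}/y^2+O\big(\e^{N+1}\ang y^Ce^{|y|}\big).
\]
For real $y$ we also have $e^{-\ell-i\ell y}(2-2\cos\Psi(\kappa(y-i)))=-w(y-i)+O(e^{-\ell})$. Comparison with \eqref{eq:key} yields
\begin{equation}\label{eq:V}
\kappa^5V(y)=\frac{2\pi^3}3T^{[N]}W(y)+O\big(\e^{N+1}e^{-|y|/2}\big).
\end{equation}
In particular, every derivative of $\hat V$ is bounded. Next, $e^{\xi^2/2-s}=e^{\ell/2}e^{(\xi-\kappa)^2/2}$. Combining this with \eqref{eq:Lhat}, \eqref{eq:V}, \eqref{eq:scale} and Lemma \ref{lem:trunc}(i), we find
\begin{equation}\label{eq:match}
\frac{e^{\xi^2/2}\hat L(\xi)}{2i\xi}=\Gamma(\xi)+O\big(n^{1/4}\e^{N+1}\big),\qquad |\xi-\kappa|\le2 .
\end{equation}

\emph{The pair $(F,\gamma)$.} Fix a smooth $\beta_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\beta(\xi)=\beta_0(|\xi|-\kappa)$, and define real functions $F_0,\gamma,L_1$ by
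\[
F_0=\hat L(0)\varphi,\qquad \hat\gamma(\xi)=\frac{\beta(\xi)e^{\xi^2/2}\hat L(\xi)-\hat F_0(\xi)}{2i\xi},\qquad \hat L_1=(1-\beta)\hat L .
\]
The numerator of $\hat\gamma$ vanishes at $0$, so $\hat\gamma$ is smooth with compact support. By construction,
\begin{equation}\label{eq:decomp}
\omega+D=\varphi*(F_0+2\gamma')+L_1 .
\end{equation}
By \eqref{eq:Lhat}, $\hat L_1$ and its second derivative have $L^1$ norms at most $\ell^Ce^{-\kappa}$. Thus $|L_1(u)|\le\ell^Ce^{-\kappa}/(1+u^2)$. The convolution of $\varphi$ with $(1+u^2)^{-1}$ is at least $c/(1+u^2)$. For a sufficiently large constant $C'$, the function
\[
F(u)=F_0(u)+\frac{\ell^{C'}e^{-\kappa}}{1+u^2}
\]
therefore satisfies $\omega\le\varphi*(F+2\gamma')$.

To check \eqref{eq:U}, observe that $e^{\xi^2/2}\hat L$ and its first five derivatives are at most $\ell^Ce^{\ell/2}=\Ot(n^{1/4})$ for $|\xi|\le\kappa+2$. For $|\xi|\le\kappa$ this holds because $\int\ang u^5L\le\ell^C$ by \eqref{eq:Dbound}. For $\kappa\le|\xi|\le\kappa+2$ it follows from \eqref{eq:Lhat}. So $\hat\gamma$ and its first four derivatives are $\Ot(n^{1/4})$, and Fourier inversion gives \eqref{eq:U}.

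\emph{The gap.} Integrate \eqref{eq:decomp} against $1+\nu$, and use $\int(\varphi*\gamma')(1+\nu)=n^{-1/2}\int\gamma\gamma_\nu$. By \eqref{eq:values},
\[
\Lup(F,\gamma)-\Llo(\nu)=\frac{\|\gamma-\gamma_\nu\|_2^2}{\sqrt n}+\int D(1+\nu)+\int(F-F_0)-\int L_1(1+\nu)-\int F_0\,(\varphi*\nu).
\]
The last three terms are negligible, and the second is $O(\e^{N+1})$ by \eqref{eq:slack}.

For the first term we compare Fourier transforms on $\xi\ge0$. On $[0,\kappa-1]$ we have $|\hat\gamma|\le\ell^Ce^{(\kappa-1)^2/2}$, which is $n^{1/4}$ times a negligible quantity. On $[\kappa-1,\kappa+2]$, equation \eqref{eq:match} gives $\hat\gamma=\beta\Gamma+O(n^{1/4}\e^{N+1})$. Beyond $\kappa+2$, $\hat\gamma$ vanishes. With \eqref{eq:Gamma} and \eqref{eq:conc}, this shows that the first term is $O(\e^{2N+2})$. The proof of Theorem \ref{thm:gauss} is complete. \qed

\section{Proofs for Section \ref{sec:shape}}

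\begin{proof}[Proof of Theorem \ref{thm:shape}]
Take $\nu$ from Appendix \ref{app:risk} with $N=3$, and let $\pi$ be the corresponding weights from Appendix \ref{app:red}. The Bayes risk of the normalized prior is $M_n-O(n^{1/3}\ell^{-4})$, and the risk of $g_n^*$ never exceeds $M_n$. By \eqref{eq:pyth},
\[
\sum_xm(x)\big(g_n^*(x)-g_\pi(x)\big)^2=O(n^{1/3}\ell^{-4}).
\]
On $\mathcal X_n$ we have $m\asymp m_0\asymp n^{-2/3}$ and $g_0=\Ot(n^{1/6})$, and $|\mathcal X_n|\asymp\sqrt{n\ell}$. So by \eqref{eq:bayesrule}, the mean square of $g_n^*(x)-\gamma_\nu(x/\sqrt n)$ over $\mathcal X_n$ is $O(\sqrt n\,\ell^{-9/2})=O(\alpha_n^2\ell^{-2})$.

Differentiating \eqref{eq:phiH} and using Lemma \ref{lem:trunc}(i), we get
\[
\gamma_\nu(\kappa y)=\sqrt n\,\kappa\,e^{-\ell/2}\Big[2\im\big(e^{i\ell y}w_0(y+i)\big)+O(\e)\Big].
\]
The prefactor equals $\alpha_n$ by \eqref{eq:scale}. By \eqref{eq:w0}, $|w_0(y+i)|^2=w_0(y+i)/w_0(y-i)=\frac14\sech^2(\pi y/2)$. The argument $\re\psi_0(y+i)$ vanishes at $y=0$ and has derivative $\frac{\pi y}2\tanh\frac{\pi y}2$. The bracket is therefore $\Xi_n(y)+O(\e)$, which proves the first claim.

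On $[0,y_0]$ the envelope of $\Xi_n$ is bounded below, and its phase has derivative $\ell+O(1)$. The phase changes by $o(1)$ between neighboring sample points. It is therefore asymptotically uniform modulo $2\pi$ over $\mathcal X_n$. By the first claim and Markov's inequality, $g_n^*<0$ on a proportion of $\mathcal X_n$ tending to $1/2$.
\end{proof}

\section{Miscellaneous Lemmas}

\begin{lemma}[Airy ground state]\label{lem:airy}
The function $\phi_A$ is positive, even and $C^2$. It decreases on $[0,\infty)$ and solves $4\phi_A''=(|t|-K_A)\phi_A$. Moreover $h_A^2-2h_A'=|t|-K_A$, and $|h_A^{(k)}(t)|\le C\ang t^{1/2-k}$ for $k=0,1,2$ and $t\ne0$. For $t\ge0$,
\begin{equation}\label{eq:mills}
\int_t^\infty\ang v^{1/2}\phi_A(v)^2dv+\ang t\int_t^\infty\ang v^{-1/2}\phi_A(v)^2dv\le C\phi_A(t)^2 .
\end{equation}
Finally, $\phi_A(0)^2=1/(2K_A)$ and $2\int_\R|t|h_A'\phi_A^2=J_A$.
\end{lemma}

\begin{proof}
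The qualitative claims and the two differential equations, also recorded in \cite{SDT}, follow from $\Ai''(x)=x\Ai(x)$ and the definition of $a_1'$. By \cite[9.7.5--9.7.6]{DLMF}, the ratio $f=-\Ai'/\Ai$ satisfies $f(x)=x^{1/2}+1/(4x)+O(x^{-5/2})$ as $x\to\infty$. Hence $f'=f^2-x=\frac12x^{-1/2}+O(x^{-2})$ and $f''=2ff'-1=O(x^{-3/2})$. This gives the bounds on $h_A$, as well as $h_A(t)\ge c\ang t^{1/2}$ for $t\ge1$. Then \eqref{eq:mills} follows from $\int_t^\infty h_A\phi_A^2=\phi_A(t)^2$.

Let $\mu_k=\int_0^\infty t^k\phi_A^2$ and $\eta_k=4\int_0^\infty t^k(\phi_A')^2$, so that $\mu_0=1/2$. Multiply the equation for $\phi_A$ in turn by $\phi_A'$, $\phi_A$, $t\phi_A'$, $t\phi_A$ and $t^2\phi_A'$, and integrate by parts over $[0,\infty)$. This yields
\begin{gather*}
K_A\phi_A(0)^2=\mu_0,\qquad \eta_0=K_A\mu_0-\mu_1=2\mu_1-K_A\mu_0,\\
\eta_1=2\phi_A(0)^2+K_A\mu_1-\mu_2=\tfrac32\mu_2-K_A\mu_1 .
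\end{gather*}
Thus $\mu_1=K_A/3$ and $\mu_2=J_A$. By the equation for $h_A$, we have $2\int_\R|t|h_A'\phi_A^2=2(\eta_1+K_A\mu_1-\mu_2)=\mu_2$.
\end{proof}

\begin{lemma}[Rademacher sums]\label{lem:rad}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] If $g'$ is Lipschitz, then $R(g;\theta,r)=r+\E[g(X)^2-2rg'(X)]+O(n\Lip(g'))$.
\item[(ii)] If $f$ is Lipschitz, then $|\E f(U_r)-\E f(\sqrt rZ)|\le C\Lip(f)$.
\item[(iii)] For $r\ge1$ and $x\equiv r\pmod2$, $\mathbb P(U_r=x)=2r^{-1/2}\varphi(x/\sqrt r)+O(1/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is trivial for $r=0$. For $r\ge1$, exchangeability gives $\E[U_rg(X)]=\frac r2\E\int_{-1}^1g'(\theta+U_{r-1}+v)dv$, and the argument of $g'$ is within $2$ of $X$. Part (ii) is the mean central limit theorem \cite{Gold}. Part (iii) is the local limit theorem \cite[Chapter VII]{Petrov}.
\end{proof}

\end{document}
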